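\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\s}{\sigma}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\Gk}{\Gamma_k^+}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\En}{\mathcal E_{n/2}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Guan--Wang inequalities]{A short proof of the Guan--Wang inequalities on locally conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By minimizing one scale invariant functional, we give a short proof of the Sobolev, quermassintegral and Moser--Trudinger type inequalities of Guan and Wang for the Schouten tensor. We also obtain the extremal metrics, the cases of equality and the bound for the best constant. The proof needs no local estimates, blow-up analysis or neck construction.
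\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g_0)$ be a compact, connected, locally conformally flat manifold of dimension $n\ge3$. This paper concerns the inequalities between the curvature integrals
\[
\cF_j(g)=\vol(g)^{-\frac{n-2j}n}\int_M\s_j(g)\,dg,\qquad 0\le j\le n,
\]
on the conformal class $[g_0]$. Here $dg$ is the volume form, $\s_0(g)=1$, and $\s_j(g)$ is the $j$th elementary symmetric function of the eigenvalues of $g^{-1}S_g$, where
\[
S_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}\,g\Big)
\]
is the Schouten tensor. These functionals are due to Viaclovsky \cite{V}. The middle one, $\cF_{n/2}$, is constant on $[g_0]$, and its place is taken by the functional of Brendle and Viaclovsky \cite{BV},
\[
\En(g)=-\int_0^1\!\!\int_M u\,\s_{n/2}(g_s)\,dg_s\,ds,\qquad g=e^{-2u}g_0,\quad g_s=e^{-2su}g_0.
\]

Let $\Gk$ be the cone of symmetric matrices on which $\s_1,\dots,\s_k$ are positive. A metric $g$ is \emph{admissible} if $g^{-1}S_g\in\Gk$ everywhere, and $\cC_k$ is the set of admissible $C^{4,\alpha}$ metrics in $[g_0]$. We prove the following, which is the main theorem of \cite{GW}.

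\begin{thm}[Guan--Wang]\label{main}
Let $M$ be oriented, let $g_0\in\cC_k$ be smooth, and let $0\le l<k\le n$.
\begin{itemize}
\item[(\textbf{A})] \textbf{Sobolev type inequality.} If $k<n/2$, there is a constant $C_S=C_S([g_0],n,k,l)>0$ such that
\begin{equation}\label{A}
\cF_k(g)^{\frac1{n-2k}}\ge C_S\,\cF_l(g)^{\frac1{n-2l}}\qquad\text{for all }g\in\cC_k,
\end{equation}
with equality for some $g_E\in\cC_k$. A metric with $\int_M\s_l(g)\,dg=1$ gives equality if and only if $\s_k(g)/\s_l(g)=C_S^{n-2k}$. Moreover, with $\omega_n=\vol(\Sn)$,
\begin{equation}\label{best}
C_S\le C_S(\Sn)=\binom nk^{\frac1{n-2k}}\binom nl^{-\frac1{n-2l}}\Big(\frac{\omega_n^2}{2^n}\Big)^{\frac{k-l}{(n-2k)(n-2l)}}.
\end{equation}
\item[(\textbf{B})] \textbf{Quermassintegral type inequality.} If $k\ge n/2$ and $l\ge1$, then
\begin{equation}\label{B}
\cF_k(g)^{\frac1k}\le\binom nk^{\frac1k}\binom nl^{-\frac1l}\cF_l(g)^{\frac1l}\qquad\text{for all }g\in\cC_k,
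\end{equation}
with equality exactly when $(M,g)$ is a spherical space form.
\item[(\textbf{C})] \textbf{Moser--Trudinger type inequality.} If $k=n/2$, then $[g_0]$ contains a metric of constant sectional curvature. Take it as $g_0$. Then for all $g\in\cC_k$,
\begin{equation}\label{C}
(n-2l)\,\En(g)\ge C_{MT}\Big\{\log\int_M\s_l(g)\,dg-\log\int_M\s_l(g_0)\,dg_0\Big\},
\end{equation}
where $C_{MT}=\int_M\s_{n/2}(g_0)\,dg_0=2^{-n/2}\binom n{n/2}\omega_n$. Equality holds exactly when $(M,g)$ is a space form. The same is true for $l>n/2$ and $g\in\cC_l$.
\end{itemize}
\end{thm}

The proof in \cite{GW} is based on a fully nonlinear flow. It first treats $l=0$, using \cite{GW1,GW2}; inequality \eqref{C} for $l=0$ is due to \cite{BV,CY}. It then establishes local estimates for the quotient equation in order to show that $C_S>0$. The extremal metrics come from the compactness and classification theorems of \cite{GLW,LL1,LL2}, and \eqref{best} comes from attaching a sphere to $M$ along an admissible neck.

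Later, Sheng, Trudinger and Wang \cite{STW} treated the variational problem for $l=0$ and $2\le k\le n/2$ by another flow, subcritical approximation and blow-up. Recently Ge, Wang and Wei \cite{GWW} extended the inequalities on the sphere to $\cC_{k-1}$, and Peteranderl \cite{P} proved a stability version of \eqref{A} for $l=0$. Both papers use \cite{GW} as an input. We know of no other proof of the whole of Theorem \ref{main}.

\medskip

We deduce the three inequalities from one statement. For $g\in\cC_k$ and $0\le j\le k$ put
\[
\cR_j(g)=\frac1{n-2j}\log\int_M\s_j(g)\,dg\quad(j\ne n/2),\qquad
\cR_{n/2}(g)=\frac{\En(g)}{\int_M\s_{n/2}(g_0)\,dg_0}.
\]
Each $\cR_j$ scales like the logarithm of a length, so $\Phi=\cR_k-\cR_l$ is scale invariant.

\begin{thm}\label{min}
Let $g_0\in\cC_k$ be smooth and let $0\le l<k\le n$. Then $\Phi$ attains its minimum on $\cC_k$. Every minimizer is smooth and has $\s_k/\s_l$ constant. If $\pi_1(M)$ is finite, as is always the case for $k\ge n/2$, the minimizers are exactly the metrics of constant sectional curvature in $[g_0]$.
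\end{thm}

Write $g=v^{-2}g_0$, and call $g$ \emph{normalized} if $\int_M\log v\,dg_0=0$. Set
\[
F(A)=\bigg(\frac{\s_k(A)/\binom nk}{\s_l(A)/\binom nl}\bigg)^{\frac1{k-l}}\quad(A\in\Gk),\qquad F(g)=F(g^{-1}S_g).
\]
We move normalized metrics by
\begin{equation}\label{flow}
\partial_t\log v=\log F(g)-c(t),\qquad c(t)=\frac1{\vol(g_0)}\int_M\log F(g)\,dg_0.
\end{equation}
Up to rescaling the metrics and the time, this is the flow of \cite{GW}, and the idea of using it belongs to Guan and Wang. The proof becomes short for four reasons.

\begin{enumerate}
\item Since $\Phi$ is scale invariant, the flow need not preserve $\int\s_l$. With our normalization a gradient bound gives the $C^0$ bound at once. In \cite{GW} that step has three cases and uses the inequality for $l=0$.
\item The second derivative estimate, applied to $v^{-2}\n^2v$, uses only that $F$ is elliptic, concave and homogeneous.
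\item Critical metrics are stationary solutions of \eqref{flow}. The reflection argument that controls the flow also shows that they are round or satisfy a uniform gradient bound. In the second case the estimates for the flow give their compactness. This replaces the local estimates and the compactness and classification theorems, and $C_S>0$ needs no separate proof.
\item For a suitable power of the conformal factor, admissibility is preserved by addition. So the test metric for \eqref{best} is just a bubble plus a multiple of $g_0$.
\end{enumerate}
We need convergence of the flow only along a sequence of times. Its full convergence, a separate theorem of \cite{GW}, is neither used nor reproved.

Several techniques below are borrowed, although we give their proofs. The gradient bound for a conformal flow by reflection is due to Ye \cite{Ye}. Its elliptic counterpart goes back to Schoen \cite{S}, and to \cite{LL1,GLW} for fully nonlinear equations. The way we recognize the round metric is that of Li and Zhu \cite{LZ}. The auxiliary function for the lower bound on $F$ is from \cite{GW2,GW}, and the variable $v$ is used for elliptic second derivative estimates in \cite{STW}. Beyond standard facts, we quote two theorems, both also used in \cite{GW}: the Schoen--Yau theorem on the developing map and Krylov's regularity theorem.

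\medskip

Section 2 collects the basic facts. Section 3 contains the reflection argument, and Section 4 the remaining estimates for the flow. Theorems \ref{min} and \ref{main} are proved in Section 5, except for the inequality in \eqref{best}, which is proved in Section 6.

\medskip

\noindent\emph{Notation.} On $M$, norms and covariant derivatives $\n$ refer to $g_0$ unless another metric is indicated. Euclidean derivatives are written $D$. Repeated indices are summed. All constants may depend on $n,k,l$ and $g_0$. A \emph{solution} of \eqref{flow} is always smooth, admissible and normalized.

\section{Basic facts}

The following properties are classical; see \cite{CNS,T}. The set $\Gk$ is an open convex cone which contains the positive definite matrices. On it, $F$ is smooth, concave and homogeneous of degree one, and the matrix $F^{ij}=\partial F/\partial A_{ij}$ is positive definite. Also $F(I)=1$, and $F$ tends to zero at $\partial\Gk$. Concavity and homogeneity give, for $A,B\in\Gk$,
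\begin{equation}\label{conc}
F^{ij}(A)B_{ij}\ge F(B),\qquad \cT:=\sum_iF^{ii}(A)\ge1,\qquad F(B)\le\frac1n\tr B.
\end{equation}
The last two inequalities are the cases $B=I$ and $A=I$ of the first. We also note that
\begin{equation}\label{cone}
\s_j(1-s,1,\dots,1)=\binom{n-1}{j-1}\Big(\frac nj-s\Big),
\end{equation}
so $\operatorname{diag}(1-s,1,\dots,1)\in\Gk$ if and only if $s<n/k$.

For $g=e^{-2u}g_0=v^{-2}g_0$ we have $S_g=W[u]=v^{-1}A[v]$, where
\begin{equation}\label{trans}
\begin{aligned}
W[u]&=\n^2u+du\otimes du-\tfrac12|\n u|^2g_0+S_{g_0},\\
A[v]&=\n^2v-\frac{|\n v|^2}{2v}\,g_0+vS_{g_0}.
\end{aligned}
\end{equation}
Thus $F(g)=e^{2u}F(W[u])=vF(A[v])$.

\begin{lem}[\cite{V,BV}]\label{var}
Let $\mu_j$ be the probability measure proportional to $\s_j(g)\,dg$. Under a variation $\dot g=-2\phi g$ we have $\dot\cR_j=-\int_M\phi\,d\mu_j$.
\end{lem}

\begin{proof}
The case $j=0$ is clear. For $j\ge1$, the Newton tensor $T_{j-1}=(\partial\s_j/\partial A)(g^{-1}S_g)$ is divergence free, because $S_g$ is a Codazzi tensor on a locally conformally flat manifold \cite{V}. Since $\dot S_g=\n_g^2\phi$, the variation of $\s_j(g)\,dg$ is
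\[
\big\{\operatorname{div}_g(T_{j-1}\n_g\phi)-(n-2j)\phi\,\s_j(g)\big\}\,dg.
\]
Integration proves the lemma for $j\ne n/2$, and shows that $\int\s_{n/2}(g)\,dg$ is constant. The operator in braces is symmetric, so the one-form $\phi\mapsto-\int\phi\,\s_{n/2}(g)\,dg$ is closed. By definition $\En$ is its integral along rays from $u=0$, hence a primitive.
\end{proof}

The density $\theta=d\mu_k/d\mu_l$ is a constant multiple of $F(g)^{k-l}$, and $\dot\Phi=-\int\phi\,(\theta-1)\,d\mu_l$. Hence $g\in\cC_k$ is \emph{critical} for $\Phi$ if and only if $F(g)$ is constant. Critical metrics are smooth by Schauder theory, and the normalized ones are the stationary solutions of \eqref{flow}. Along any solution,
\begin{equation}\label{mono}
\frac d{dt}\Phi(g)=-\frac1{k-l}\int_M(\theta-1)\log\theta\,d\mu_l\le0.
\end{equation}

\begin{lem}[\cite{GVW}]\label{ric}
If $k\ge n/2$, then $\pi_1(M)$ is finite.
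\end{lem}

\begin{proof}
Let $\lambda$ be an eigenvalue of $S_{g_0}$ and $m$ the mean of the others. The corresponding eigenvalue of $Ric_{g_0}$ is $(n-1)(\lambda+m)$. By convexity, $\operatorname{diag}(\lambda,m,\dots,m)\in\Gk$. If $\lambda+m\le0$, then $m>0$ because the trace is positive, and $\operatorname{diag}(-m,m,\dots,m)\in\Gk$. This contradicts \eqref{cone}. So $Ric_{g_0}>0$, and Myers' theorem applies.
\end{proof}

Here are the two theorems that we quote.

\medskip

\noindent\textbf{The developing map} (\cite{SY}; see also \cite{LUY}). \emph{The universal cover of a compact locally conformally flat manifold of positive scalar curvature and dimension $n\ge3$ is conformally diffeomorphic to a domain $\Omega\subset\Sn$. The deck transformations act as M\"obius maps.}

\medskip

This applies because $\s_1(g_0)>0$. Note that $\Omega=\Sn$ if and only if $\pi_1(M)$ is finite. The second theorem is Krylov's estimate for concave uniformly parabolic equations, followed by Schauder's. We state it for the equation
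\begin{equation}\label{local}
u_t=\log F(W[u])+2u.
\end{equation}

\noindent\textbf{Regularity} (\cite{K}). \emph{Let $u$ be a smooth solution of \eqref{local} on $M\times[t_0-\tau,t_0]$. Suppose that $|u|+|\n u|+|\n^2u|\le C$ and that $W[u]$ lies in a compact subset of $\Gk$. Then each norm $\|u(\cdot,t_0)\|_{C^m}$ is bounded in terms of $m$, $\tau$, $C$ and that subset.}

\section{Gradient estimates by reflection}

Identify $\Sn$ with $\R^n\cup\{\infty\}$, arranging that $\infty\notin\Omega$ if $\Omega\ne\Sn$. Write the lift of a smooth metric $g=v^{-2}g_0$ as $V^{-2}|dx|^2$, and put $V=0$ on $\R^n\setminus\Omega$. Then $V=vV_0$ on $\Omega\cap\R^n$, where $V_0$ corresponds to $g_0$.

\begin{lem}\label{ext}
The function $V$ is continuous on $\R^n$, and $\kappa=\lim_{z\to\infty}V(z)/|z|^2$ exists. We have $\kappa>0$ if $\Omega=\Sn$, and $\kappa=0$ otherwise.
\end{lem}

\begin{proof}
If $\Omega=\Sn$, this holds because the metric is smooth at $\infty$. Otherwise, choose a compact set $K\subset\Omega$ which projects onto $M$. The dilation $|\gamma'(y)|$ of a deck transformation $\gamma$ is either constant or a multiple of $|y-\gamma^{-1}(\infty)|^{-2}$, and $\gamma^{-1}(\infty)\notin\Omega$. So $D\log|\gamma'|$ is bounded on $K$, uniformly in $\gamma$. Differentiating $V\circ\gamma=|\gamma'|V$ gives
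\[
|DV|(\gamma y)\le|DV|(y)+CV(y),\qquad y\in K.
\]
Hence $DV$ is bounded on $\Omega$. Along a segment in $\Omega$ which ends on $\partial\Omega$, the function $V$ therefore has a limit, and the limit is zero because the lifted metric is complete. Thus $V$ is Lipschitz on $\R^n$.
\end{proof}

Let $B=B_r(x)$ be a Euclidean ball with $\overline B\subset\Omega$, and let $\iota(y)=x+r^2(y-x)/|y-x|^2$ be the inversion in its boundary. Then $\iota^*g=V_{x,r}^{-2}|dy|^2$, where
\begin{equation}\label{kelvin}
V_{x,r}(y)=\frac{|y-x|}{|z-x|}\,V(z)=r^2\frac{V(z)}{|z-x|^2},\qquad z=\iota(y).
\end{equation}
By Lemma \ref{ext}, $V_{x,r}$ is continuous on $\overline B$, with $V_{x,r}(x)=\kappa r^2$. Therefore
\[
\zeta=\log(V/V_{x,r}):\overline B\to(-\infty,+\infty]
\]
is continuous. It vanishes on $\partial B$, and it is smooth where it is finite, namely on $\iota(\Omega)$. We call $B$ \emph{good} for $g$ if $\zeta\ge0$ in $B$.

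\begin{lem}\label{good}
{\rm(a)} Given $g$ and a compact set $K\subset\Omega\cap\R^n$, there is $r_0>0$ such that $B_r(x)$ is good for all $x\in K$ and $r\le r_0$.

{\rm(b)} If every ball of radius $r$ with $y$ on its boundary is good, then $|D\log V(y)|\le1/r$.
\end{lem}

\begin{proof}
(a) Choose $\delta>0$ so that the closed $\delta$-neighborhood $K_\delta$ of $K$ lies in $\Omega$ and $\delta|DV|\le V$ on $K_\delta$. For $x\in K$, the function $V(z)/|z-x|$ is then nonincreasing along rays from $x$ as long as $|z-x|\le\delta$. Let $r<\delta$, $y\in B_r(x)\setminus\{x\}$ and $z=\iota(y)$. If $|z-x|\le\delta$, the first formula in \eqref{kelvin} gives $V_{x,r}(y)\le V(y)$. If not, the second gives $V_{x,r}(y)\le Cr^2$, which is at most $\min_{K_\delta}V$ for small $r$.

(b) If $\nu$ is the outer unit normal of such a ball at $y$, then $0\ge\partial_\nu\zeta(y)=2\partial_\nu\log V(y)-2/r$. Every unit vector $\nu$ occurs.
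\end{proof}

Now let $g(t)$ solve \eqref{flow}. Since $c(t)$ cancels, $\zeta_t=\log F(g)-\log F(\iota^*g)$. Write both terms in the form $\log F(W[u])+2u$ with the flat background, and integrate the derivative of $\log F$ along the segment joining the two matrices $W$, which lies in $\Gk$. Where $\zeta$ is finite, we obtain
\begin{equation}\label{lin}
\zeta_t=a^{ij}D_{ij}\zeta+b^iD_i\zeta+2\zeta,
\end{equation}
with smooth coefficients and $(a^{ij})$ positive definite.

\begin{pro}\label{grad}
{\rm(a)} A solution of \eqref{flow} on $M\times[0,T]$ satisfies $|\n\log v|\le L$, where $L$ depends only on $g(0)$.

{\rm(b)} If $\Omega\ne\Sn$, all critical metrics satisfy $|\n\log v|\le L$ with the same $L$.

{\rm(c)} If $\Omega=\Sn$, every critical metric has constant sectional curvature.
\end{pro}

\begin{proof}
(a) A ball which is good at $t=0$ stays good. Otherwise $e^{-3t}\zeta$ would have a negative minimum over $\overline B\times[0,T]$, attained in $B\times(0,T]$. At that point \eqref{lin} gives $3\zeta\ge\zeta_t\ge2\zeta$, which is impossible.

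Given a point of $M$, choose a lift $y_0\in\R^n$ of it, moving $\infty$ if necessary when $\Omega=\Sn$. Apply Lemma \ref{good}(a) to $g(0)$ and a small closed ball around $y_0$. Then Lemma \ref{good}(b) bounds $|D\log V|$, and hence $|\n\log v|$, in a fixed neighborhood of $y_0$ for all $t$. Finitely many such neighborhoods cover $M$.

(b) and (c). Let $g$ be critical and fix $x\in\Omega\cap\R^n$. Let $\bar r>0$ be the supremum of those $\rho$ for which all balls $B_r(x)$ with $r<\rho$ are good. We claim that
\begin{equation}\label{stop}
\text{if }\bar r<\infty\text{ and }\overline{B_{\bar r}(x)}\subset\Omega,\text{ then }V_{x,\bar r}=V\text{ in }B_{\bar r}(x).
\end{equation}
Indeed, $B=B_{\bar r}(x)$ is good by continuity, so $a^{ij}D_{ij}\zeta+b^iD_i\zeta=-2\zeta\le0$ where $\zeta$ is finite. The zero set of $\zeta$ in $B$ is closed, and it is open by the strong maximum principle. If \eqref{stop} fails, then $\zeta>0$ in $B$, and $\partial_\nu\zeta<0$ on $\partial B$ by Hopf's lemma. Consider $(V-V_{x,r})(x+r\xi)$ for $|\xi|\le1$ and $r$ near $\bar r$. This function of $(r,\xi)$ is continuous, is smooth near $|\xi|=1$, and vanishes on $|\xi|=1$. For $r=\bar r$ it is positive on $|\xi|<1$ and has negative radial derivative on $|\xi|=1$. Both properties persist for $r$ near $\bar r$, contrary to the definition of $\bar r$. This proves \eqref{stop}.

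If $\Omega\ne\Sn$, then $V_{x,r}(x)=0<V(x)$, so the conclusion of \eqref{stop} cannot hold. Hence every ball with closure in $\Omega$ is good, and (b) follows from Lemma \ref{good}(b).

If $\Omega=\Sn$, a good ball satisfies $\kappa r^2\le V(x)$, so $\bar r<\infty$. By \eqref{stop}, $\kappa\bar r^2=V(x)$, and $V_{x,\bar r}=V$ on all of $\R^n$ because $\iota$ is an involution. Expanding \eqref{kelvin} as $y\to\infty$, we find
\[
V(y)=\kappa|y-x|^2+DV(x)\cdot(y-x)+O(1)=\kappa|y|^2+\big(DV(x)-2\kappa x\big)\cdot y+O(1).
\]
So $DV(x)-2\kappa x$ does not depend on $x$. Thus $V=\kappa|x-x_0|^2+\kappa'$ with $\kappa'>0$, and the metric is round.
\end{proof}

\section{The long time behavior of the flow}

\begin{pro}\label{C2}
Let $g(t)$ solve \eqref{flow} on $M\times[0,T]$, with $|\n\log v|\le L$. Then
\[
|\log v|+|\n v|+|\n^2v|\le C_1,\qquad F(A[v])\ge1/C_1,
\]
where $C_1$ depends only on $L$ and $g(0)$. For a stationary solution, $C_1$ depends only on $L$.
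\end{pro}

\begin{proof}
In this proof $C$ and $O(\cdot)$ depend only on $L$. Since $\log v$ has mean zero, $|\log v|+|\n v|\le C$. Write $A=A[v]$, $F=F(A)$ and
\[
\psi=v_t/v=\log v+\log F-c(t).
\]
By \eqref{conc}, $0<nF\le\tr A\le\Delta v+C$. As $c(t)$ is the mean of $\log F$, and $\log F\le F$, we get $c(t)\le C$. Therefore
\begin{equation}\label{psi}
\psi\ge\log F-C,\qquad \Delta v\ge-C.
\end{equation}
We estimate two quantities at an extremum over $M\times[0,T]$. An extremum at $t=0$ is controlled by $g(0)$, so we may assume that it occurs at a positive time. For a stationary solution this can always be arranged, which gives the last assertion.

\medskip

\noindent\emph{Upper bound for $\n^2v$.} Let $v^{-2}\n^2v(e,e)$, $|e|=1$, attain its maximum at $(x_0,t_0)$ and $e=e_1$. Complete $e_1$ to an orthonormal frame, parallel along the geodesics from $x_0$, and put $h=v_{11}$. We may assume that $h\ge1$ at $(x_0,t_0)$. There $|\n^2v|\le Ch$ by \eqref{psi}, and maximality gives
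\begin{equation}\label{max}
h_t\ge2h\psi,\qquad|\n h|\le Ch,\qquad F^{ij}h_{ij}\le\frac h{v^2}F^{ij}(v^2)_{ij}\le\frac{2h}vF+Ch\cT.
\end{equation}
In the last step we used $F^{ij}v_{ij}=F+O(\cT)$. The Ricci identities give $v_{ij11}=h_{ij}+O(h)$ and $v_{i11}=h_i+O(1)=O(h)$. Hence
\[
\Big(\frac{|\n v|^2}{2v}\Big)_{11}=\frac{v_{i1}v_{i1}+v_iv_{i11}}v+O(h)\ge\frac{h^2}v-Ch.
\]
By the concavity of $F$, \eqref{trans} and \eqref{max},
\[
vF_{11}\le vF^{ij}A_{ij,11}\le2hF-\cT(h^2-Ch).
\]
On the other hand, with $f=\log F$,
\[
h_t=(v\psi)_{11}=h\psi+h+\frac{v_1^2}v+\big(2v_1f_1-vf_1^2\big)+\frac{vF_{11}}F,
\]
and the term in parentheses is at most $v_1^2/v$. Combining these with $h_t\ge2h\psi$ and dividing by $h$, we obtain
\[
\psi\le C-\frac{\cT}F\,(h-C).
\]
Now use $\cT\ge1$ and \eqref{psi}. Either $h\le C$, or $h-C\le F(C-\log F)\le e^{C-1}$. So $\n^2v$ is bounded above, and by \eqref{psi} it is bounded.

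\medskip

\noindent\emph{Lower bound for $F$.} The linearization of $v\mapsto F(A[v])$ is
\[
\cL\phi=F^{ij}\big(\phi_{ij}+\phi\,(S_{g_0})_{ij}\big)+\cT\Big(\frac{|\n v|^2}{2v^2}\,\phi-\frac{\langle\n v,\n\phi\rangle}v\Big).
\]
We have $\cL v_t=F_t$ and $\cL v=F$. By \eqref{conc}, $\cL1\ge\e_0:=\min_MF(g_0)>0$.

Let $Z=\log(vF)-1/v$ attain its minimum at $(x_0,t_0)$, and let $m$ be the value of $\psi-1/v=Z-c(t)$ there. At time $t_0$ the function $v_t-1-mv=v(\psi-1/v-m)$ is nonnegative and vanishes at $x_0$. Applying $\cL$ to it at $x_0$ gives $F_t\ge\e_0+mF$. Hence at $(x_0,t_0)$,
\[
0\ge Z_t=\frac{F_t}F+\Big(1+\frac1v\Big)\psi\ge\frac{\e_0}F+\Big(2+\frac1v\Big)\psi-\frac1v.
\]
If $F\le1$ there, \eqref{psi} yields $\e_0\le CF(1-\log F)$. So in any case $F\ge1/C$ at this point. This bounds $Z$, and hence $\log F$, from below everywhere.
\end{proof}

\begin{pro}\label{conv}
{\rm(a)} For every smooth $g\in\cC_k$ there is a critical metric $g_\infty\in\cC_k$ with $\Phi(g_\infty)\le\Phi(g)$.

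{\rm(b)} If $\Omega\ne\Sn$, the normalized critical metrics form a compact set in the $C^\infty$ topology.
\end{pro}

\begin{proof}
If $u$ solves \eqref{local}, then $u$ minus its mean is the logarithm of a solution of \eqref{flow}. Conversely, if $v$ solves \eqref{flow} and $s'=2s+c$, then $u=\log v+s(t)$ solves \eqref{local}.

(a) Normalize $g$. Since \eqref{local} is parabolic at admissible data, \eqref{flow} has a solution with $g(0)=g$ on a maximal interval $[0,T^*)$. By Propositions \ref{grad}(a) and \ref{C2}, $\log v$ is bounded in $C^2$ and $c(t)$ is bounded. Since $F$ vanishes on $\partial\Gk$, the matrices $W[\log v]$ stay in a compact subset of $\Gk$.

Fix $0<\tau<T^*$. For $\tau\le t_0<T^*$, apply the regularity theorem to $u=\log v+s(t)$ with $s(t_0)=0$. It bounds all derivatives of $v(\cdot,t_0)$ independently of $t_0$. Hence $T^*=\infty$, and the metrics $g(t)$, $t\ge\tau$, lie in a $C^\infty$-compact subset of $\cC_k$. In particular $\Phi(g(t))$ is bounded, so the integral in \eqref{mono} tends to zero along some sequence $t_i\to\infty$. A subsequence of $g(t_i)$ converges to a metric $g_\infty\in\cC_k$ with $\theta\equiv1$ and $\Phi(g_\infty)\le\Phi(g)$.

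(b) Apply the same estimates to stationary solutions. By Proposition \ref{grad}(b) and the last assertion of Proposition \ref{C2}, the bounds and the compact subset of $\Gk$ are the same for all of them.
\end{proof}

\section{Proofs of Theorems \ref{min} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{min}]
Admissibility is an open condition in $C^2$, so every minimizer is critical. Smooth metrics are $C^2$-dense in $\cC_k$. By Proposition \ref{conv}(a), critical metrics exist, and the infimum of $\Phi$ over them equals $\inf_{\cC_k}\Phi$. If $\Omega\ne\Sn$, this infimum is attained by Proposition \ref{conv}(b).

Let $\Omega=\Sn$, which by Lemma \ref{ric} is the case when $k\ge n/2$. A metric of constant curvature in $[g_0]$ then has positive curvature, so it is admissible and critical. By Proposition \ref{grad}(c) there are no other critical metrics. Fix one of them, $g_*$. By \eqref{trans} and Schur's lemma, $w^{-2}g_*$ has constant curvature if and only if the trace-free part of $\n^2_{g_*}w$ vanishes. The positive solutions $w$ of this linear equation form a convex set. So any two critical metrics are joined by a smooth path of critical metrics, along which $\Phi$ is constant. Hence all of them are minimizers.
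\end{proof}

\begin{proof}[Proof of {\rm(\textbf{A})}]
The volume factors cancel in
\[
\cF_k(g)^{\frac1{n-2k}}\,\cF_l(g)^{-\frac1{n-2l}}=e^{\Phi(g)}.
\]
Thus \eqref{A} holds with $C_S=e^{\min\Phi}>0$, and equality is attained. Let $\int\s_l(g)\,dg=1$. Then equality means that $\int\s_k(g)\,dg=C_S^{n-2k}$. In that case $\s_k/\s_l$ is constant by Theorem \ref{min}, and integration shows that the constant is $C_S^{n-2k}$. The converse also follows by integration.

On $\Sn$ the unit round metric is a minimizer, and it has $\int\s_j=2^{-j}\binom nj\omega_n$. This gives the value of $C_S(\Sn)$. The inequality in \eqref{best} is proved in Section 6.
\end{proof}

\begin{proof}[Proof of {\rm(\textbf{B})}]
By Theorem \ref{min}, $\pi_1(M)$ is finite and $[g_0]$ contains a metric $g_*$ of constant curvature. Put
\[
\beta_j=(\cR_j-\cR_0)(g)-(\cR_j-\cR_0)(g_*).
\]
Theorem \ref{min} for the pairs $(k,l)$ and $(l,0)$ gives $\beta_k\ge\beta_l\ge0$. Both numbers vanish if $g$ has constant curvature, and $\beta_l>0$ otherwise.

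We have $\cF_j(g)=e^{(n-2j)\beta_j}\cF_j(g_*)$, also for $j=n/2$. Moreover $\big(\cF_j(g_*)/\binom nj\big)^{1/j}$ does not depend on $j\ge1$. So \eqref{B} says that $(\frac nk-2)\beta_k\le(\frac nl-2)\beta_l$. Since $\frac nk-2\le0$,
\[
\Big(\frac nk-2\Big)\beta_k\le\Big(\frac nk-2\Big)\beta_l\le\Big(\frac nl-2\Big)\beta_l,
\]
and the second inequality is strict unless $\beta_l=0$.
\end{proof}

\begin{proof}[Proof of {\rm(\textbf{C})}]
By Theorem \ref{min} we can take $g_0$ of constant curvature, and it is then a minimizer for every pair of indices. Note that $\cR_{n/2}=\En/C_{MT}$ vanishes at $g_0$. For $l<n/2$, the pair $(n/2,l)$ gives
\[
\En(g)/C_{MT}\ge\cR_l(g)-\cR_l(g_0).
\]
For $l>n/2$ and $g\in\cC_l$, the pair $(l,n/2)$ gives the opposite inequality. In both cases, multiplication by $(n-2l)C_{MT}$ yields \eqref{C}, with equality exactly for metrics of constant curvature. Finally, $n$ is even, so every element of $SO(n+1)$ has a fixed point on $\Sn$. The oriented space form $M$ is therefore the sphere, which gives the value of $C_{MT}$.
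\end{proof}

\section{The bound for the best constant}

It remains to show that $C_S\le C_S(\Sn)$ when $k<n/2$. Put $p=\frac{n-2k}{2k}>0$. For a positive function $w$ on an open subset of $\R^n$, let $S[w]$ be the Schouten tensor of $w^{2/p}|dx|^2$. We call $w$ admissible if $S[w]\in\Gk$.

\begin{lem}\label{sum}
If $w_1$ and $w_2$ are admissible, so is $w=w_1+w_2$.
\end{lem}

For $k=1$ this says that a sum of strictly superharmonic functions is strictly superharmonic. The same power of the conformal factor occurs in the B\^ocher type theorems of Li and Nguyen \cite{LN}. The analogous additivity in the variable $v$ is well known; see \cite[Lemma 2.1]{MW}.

\begin{proof}
Let $N(\xi)=|\xi|^2I-\frac nk\,\xi\otimes\xi$. By \eqref{cone}, $N(\xi)$ lies in the closure of $\Gk$. Formula \eqref{trans} with $u=-\frac1p\log w$ reads
\begin{equation}\label{Sw}
wS[w]=-\frac1pD^2w-\frac{N(Dw)}{2p^2w}.
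\end{equation}
Since $N$ is quadratic,
\[
wS[w]=w_1S[w_1]+w_2S[w_2]+\frac{w_1w_2}{2p^2w}\,N\Big(\frac{Dw_1}{w_1}-\frac{Dw_2}{w_2}\Big)\in\Gk.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{best}]
Choose a chart containing $\overline{B_2}$ in which $g_0=w_0^{2/p}|dx|^2$. Let $0\le\chi\in C_c^\infty(B_2)$, with $\chi=1$ on $B_1$. For $0<\e<1$ define
\[
g_\e=\e^2\big(\chi\,(\e^2+|x|^2)^{-p}+\Lambda w_0\big)^{2/p}|dx|^2\quad\text{on }B_2,
\]
and $g_\e=\e^2\Lambda^{2/p}g_0$ on the rest of $M$. On $B_1$ this metric is admissible by Lemma \ref{sum}. On $B_2\setminus B_1$ the first summand is bounded in $C^2$, uniformly in $\e$. So $g_\e$ is admissible there too, once we fix a large $\Lambda$ independent of $\e$. Thus $g_\e\in\cC_k$.

Let $0\le j\le k$. The integral of $\s_j(g_\e)\,dg_\e$ over $M\setminus B_1$ is $O(\e^{n-2j})$, which tends to zero. On $B_1$ put $x=\e y$ and $\rho=(1+|y|^2)^{1/2}$. Then
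\[
g_\e=\hat w^{2/p}|dy|^2,\qquad\hat w=\rho^{-2p}+\Lambda\e^{2p}w_0(\e y),\qquad|y|<1/\e.
\]
As $\e\to0$, these metrics converge locally smoothly to the round metric $\rho^{-4}|dy|^2$. We have $\hat w\ge\rho^{-2p}$, and $\e\le\sqrt2/\rho$ gives $|D^i\hat w|\le C\rho^{-2p-i}$ for $i=0,1,2$. By \eqref{Sw}, $|S[\hat w]|\le C\rho^{-2}$, and so
\[
0<\s_j(g_\e)\,dg_\e=\hat w^{(n-2j)/p}\,\s_j(S[\hat w])\,dy\le C\rho^{-2(n-j)}\,dy.
\]
The right side is integrable on $\R^n$ because $j<n/2$. By dominated convergence, $\int_M\s_j(g_\e)\,dg_\e$ tends to the corresponding integral for the round sphere $(\Sn,\rho^{-4}|dy|^2)$. Taking $j=k$ and $j=l$, we conclude that
\[
C_S\le\lim_{\e\to0}e^{\Phi(g_\e)}=C_S(\Sn).\qedhere
\]
\end{proof}

\end{document}
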